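\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\rc}[1]{\langle #1\rangle}

\title{Sharper Stability Bounds for Greedy Network Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the \textsc{Sum} network creation game of Fabrikant et al., a network is in \emph{greedy equilibrium} (GE) if no agent profits from buying, deleting or swapping a single edge. Lenzner [WINE'12] proved that every GE is a $3$-approximate Nash equilibrium and that this factor cannot be lowered below $\frac32$. We improve both bounds. Every GE is a $2$-approximate Nash equilibrium, and there are GE in which an agent can reduce her cost by a factor arbitrarily close to $\frac53$. Moreover, no agent in a GE pays more than $\frac53$ times her optimal cost plus the price of $27$ edges. Hence $\frac53$ is the exact asymptotic ratio when the edge price is sublinear in the number of agents.
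\end{abstract}

\section{Introduction}
Large communication networks are built by many independent parties, each weighing the price of her links against her distance to everybody else. The usual prediction for such a process is a Nash equilibrium (NE). But finding a best response is NP-hard~\cite{Fab03}, and a real participant is more likely to revise her links one at a time.

How much can an agent lose by acting in this way? The known answer treats her in isolation: she runs a local search for a facility location problem, and local optima of that problem are within a factor of $3$ of the optimum. In an equilibrium, however, her instance was built by other agents, who are also at local optima. We show that this gives a better guarantee, and we determine the guarantee up to the price of a constant number of edges.

\subsection{Model and Definitions}
There is a set $V$ of $n\ge2$ agents and an edge price $\alpha>0$. Agent $v$ chooses a strategy $S_v\subseteq V\setminus\{v\}$ and \emph{owns} the edges $vw$ with $w\in S_v$. Together these edges form an undirected graph $G$, and $(G,\alpha)$ denotes this network with its ownership. In the \textsc{Sum} version the cost of $v$ is
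\[ c(v)=\alpha|S_v|+\sum_{w\in V}d_G(v,w). \]
We only consider connected networks, since all others have infinite cost. Let $c^*(v)$ be the least cost that $v$ can obtain by changing her own strategy. The network is in \emph{$\beta$-approximate \textsc{Sum}-NE} if $c(v)\le\beta c^*(v)$ for all $v$. We write $z^+=\max\{z,0\}$.

\subsection{Related Work}
The game is due to Fabrikant et al.~\cite{Fab03}. Stability against single swaps was studied by Alon et al.~\cite{ADHL10} and, with edge ownership, by Mihal\'ak and Schlegel~\cite{MS12}.

Closest to our work is that of Lenzner~\cite{L12}, who introduced greedy equilibria. For the \textsc{Sum} version he showed that trees in GE are in NE, and that the worst approximation ratio on general networks lies between $\frac32$ and $3$. The upper bound is inherited from the locality gap of metric facility location, determined by Arya et al.~\cite{Arya04}. The same two constants appear in the local game of Cord-Landwehr and Lenzner~\cite{CL15}, and Bil\`o et al.~\cite{BFLM19} extended the factor $3$ to metric host graphs. We know of no earlier improvement of either constant.

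We use several earlier ideas. The comparison of a strategy with a best response follows the analysis of local search in~\cite{Arya04}, in the form of Gupta and Tangwongsan~\cite{GT08}, who map each optimal facility to a nearest open one. Bounding distances by letting a remote agent buy a shortcut is standard in this game~\cite{Fab03,Al06}. As in~\cite{L12}, the unstable agent of our lower bound owns edges to many hubs, each serving its own group of agents. Finite planes were used to build equilibria by Albers et al.~\cite{Al06}, and our adjacency rules are in the style of the algebraically defined graphs of~\cite{LW01,MMS98}.

\subsection{Our Contribution}
In Section~\ref{sec:lower} we raise the lower bound from $\frac32$ to $\frac53$ (Theorem~\ref{thm:lower}). In Section~\ref{sec:upper} we prove that every agent $u$ of every network in \textsc{Sum}-GE satisfies
\[ c(u)\le 2c^*(u)\qquad\text{and}\qquad c(u)\le\tfrac53c^*(u)+27\alpha \]
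(Theorems~\ref{thm:two} and~\ref{thm:fivethirds}). The new ingredient of the upper bounds is the stability of the agents on shortest paths leaving $u$. If deleting an edge of $u$ causes long detours, then these agents are far from the affected vertices and would buy shortcuts.

The factor $\frac53$ in the second inequality is optimal, which settles the worst ratio for $\alpha=o(n)$. We do not determine the worst ratio over all edge prices. It lies in $[\frac53,2]$, and it can exceed $\frac53$ by a fixed amount only if $\alpha=\Omega(n)$. All proofs are self-contained.

\section{Greedy Moves and Their Gains}
\begin{definition}[Greedy Equilibrium~\cite{L12}]
A network is in \textsc{Sum}-GE if no agent can strictly lower her cost by buying one edge, deleting one of her edges, or replacing one of her edges by another.
\end{definition}
\noindent For vertices $v,v'$ let
\[ \gain(v,v')=\sum_{w\in V}\bigl(d_G(v,w)-1-d_G(v',w)\bigr)^+ . \]
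\begin{lemma}\label{lem:gain}
(a) Buying $vv'$ lowers the distance sum of $v$ by $\gain(v,v')$. In a \textsc{Sum}-GE we have $\gain(v,v')\le\alpha$ for all $v,v'$.

(b) If $v$ replaces her edge $e$ by $vv'$, her new distance to $w$ is at least $\min\{d_{G-e}(v,w),1+d_G(v',w)\}$. In particular, the distances that decrease do so by at most $\gain(v,v')$ in total.
\end{lemma}
\begin{proof}
A shortest path from $v$ in the new network either avoids $vv'$, or starts with $vv'$ and continues in $G$. This gives (b), and it shows that the new distance in (a) is $\min\{d_G(v,w),1+d_G(v',w)\}$. If $v$ and $v'$ are equal or adjacent, then $\gain(v,v')=0$.
\end{proof}

\section{The Instability of Sum Greedy Equilibria}\label{sec:lower}
\begin{theorem}\label{thm:lower}
For infinitely many $n$ there is a network in \textsc{Sum}-GE with $n$ agents and $\alpha=\Theta(n^{3/4})$ in which some agent $u$ has $c(u)/c^*(u)\ge\frac53-O(n^{-1/8})$.
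\end{theorem}
\noindent Agent $u$ will have distance $2$ to almost all agents, and deleting one of her edges will push the agents behind it to distance $5$. So she accepts a cost of $5$ per agent, although a few other edges would bring almost everybody within distance $3$. The rest of the construction keeps the other agents stable.

\paragraph{Parameters.}
Let $q=2^m$ with $m$ odd and large, let $K=\mathbb F_q$, $K^*=K\setminus\{0\}$, and put
\[ W=q^6,\qquad \alpha=6W,\qquad g(X)=X^4+X,\qquad p(a,x)=g(a)+g(x)+1 . \]
Every value of $g$ has trace $0$ over $\mathbb F_2$, while $1$ has trace $1$. Hence $p(a,x)\ne0$ for all $a,x\in K$. Fix $T\subset K^*$ with $|T|=3$ and let $M=K^*\setminus T$.

We need a map $\tau\colon K\times M\to K^*$ with two properties. Each value of $\tau(y,t)$ occurs for only $O(\sqrt q)$ different $y$, and for all $y,y'$ there are $t,t'$ with $\tau(y,t)=\tau(y',t')$. To obtain it, split $K$ into $\lfloor\sqrt q\rfloor$ blocks of size $O(\sqrt q)$. Label the unordered pairs of blocks, equal blocks allowed, injectively by elements of $K^*$. Fix a surjection $j$ from $M$ onto the blocks, and let $\tau(y,t)$ be the label of the pair formed by $j(t)$ and the block of $y$.

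\paragraph{Vertices.}
A \emph{cell} is an independent set of vertices with identical neighborhoods. For $a\in K^*$, $b\in K$ there is a \emph{left cell} $[a,b]$. It is a \emph{main cell} of size $W$ if $a\in M$, and a \emph{tie cell} of size $W/q^2$ if $a\in T$. For $x\in K^*$, $y\in K$ there is a \emph{right cell} $\rc{x,y}$ of size $8W/q$. On either side, a \emph{column} consists of the cells with a given first coordinate, and a \emph{row} of those with a given second coordinate. The \emph{graph} of a polynomial $F$ consists of the cells with coordinates $(z,F(z))$, $z\in K^*$.

The remaining $O(q^3)$ vertices are called \emph{connectors}. They are $u$ and
\[
\begin{array}{ll}
P(a,b,t)\ \text{ for }a,t\in K^*,\ b\in K,\qquad & Q(x,y,t)\ \text{ for }x,y\in K,\ t\in K^*,\\[2pt]
N(x,y,t)\ \text{ for }x\in K^*,\ y\in K,\ t\in M,\qquad & s(a,b)\ \text{ for }a\in M,\ b\in K,
\end{array}
\]
where $s(a,b)$ and $s(a,b+1)$ denote the \emph{same} vertex.

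\paragraph{Edges.}
Arrows point away from the owner, and an edge marked $\sim$ is owned by an arbitrary one of its endpoints. A cell stands for each of its vertices. Parameters range over all values for which both endpoints exist and are distinct.
\[
\begin{array}{lll}
\text{(E0)}& u\to s(a,b)\\
\text{(E1)}& [a,b]\to P(a,b,t)\\
\text{(E2)}& [a,b]\to s(a,b)\\
\text{(E3)}& P(a,b,t)\sim P(a',b',t)&\text{if }aa'=t\\
\text{(E4)}& \rc{x,y}\to N(x,y,t)\\
\text{(E5)}& N(x,y,t)\sim N(x',y',t)&\text{if }y+y'=(xx')^2+t(x+x')\\
\text{(E6)}& N(x,y,t)\to s(t,y+tx)\\
\text{(E7)}& P(a,b,t)\to Q(x,y,t)&\text{if }b+y=ax+t\,p(a,x)\\
\text{(E8)}& \rc{x,y}\to Q(x,y,t)\\
\text{(E9)}& N(x,y,t)\to Q(0,y',\tau(y,t))&\text{for all }y'\in K
\end{array}
\]

A vertex \emph{sees} a cell if it is within distance $2$ of one, and hence of all, of its vertices. A vertex of a cell sees only its own cell, except that vertices of a main cell $[a,b]$ also see $[a,b+1]$. Agent $u$ sees exactly the main cells. For the other connectors the edge list gives the following table.
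\begin{center}\small
\begin{tabular}{l|l|l}
 & left cells seen & right cells seen\\\hline
$P(a,b,t)$ & $[a,b]$, column $t/a$ & graph of $aX+t\,p(a,X)+b$\\
$Q(x,y,t)$, $x\ne0$ & graph of $xX+t\,p(X,x)+y$ & $\rc{x,y}$\\
$Q(0,y,t)$ & graph of $t\,p(X,0)+y$ & $O(\sqrt q)$ rows, depending only on $t$\\
$N(x,y,t)$ & $[t,y+tx]$, $[t,y+tx+1]$ & $\rc{x,y}$, graph of $x^2X^2+t(X+x)+y$\\
$s(a,b)$ & $[a,b]$, $[a,b+1]$ & graphs of $aX+b$ and $aX+b+1$
\end{tabular}
\end{center}
We call the graphs in this table the \emph{curves} of the respective vertex. Their polynomials are non-constant and have degree at most $4$. Comparing coefficients shows that no curve belongs to two vertices. Distinct polynomials of degree at most $4$ agree in at most four points, so the table yields:
\begin{itemize}
\item[$(*)$] Let $C$ be a right column, or the left or right graph of a non-constant polynomial of degree at most $4$. If $C$ is not a curve of $v$, then $v$ sees only $O(\sqrt q)$ cells of $C$, unless $v=u$ and $C$ is on the left.
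\end{itemize}
We prepare the proof of Theorem~\ref{thm:lower} with two lemmas. The first limits the use of a new edge, and the second shows that the existing edges are needed.

\begin{lemma}\label{lem:cover}
Let $v$ be any vertex.

(a) All main cells are within distance $3$ of $v$. If $v\ne u$, all tie cells are within distance $4$.

(b) All right cells are within distance $4$ of $v$. No vertex sees more than $O(\sqrt q)$ of the right cells at distance exactly $4$ from $v$.
\end{lemma}
\begin{proof}
A cell is within distance $3$ of $v$ if $v$ or a neighbor of $v$ sees it.

(a) We go through the types of $v$.
\begin{itemize}
\item A vertex of $[a,b]$ has the neighbor $P(a,b,aa')$, which sees column $a'$. Likewise $Q(x,y,t)$ has a neighbor $P(t/a',\cdot,t)$ for every $a'\in K^*$.
\item The $Q$-neighbors of $P(a,b,t)$ have the curves $b+x(X+a)+t(g(X)+g(a))$, $x\in K$. These partition the left cells outside column $a$. Any (E3)-neighbor sees column $a$.
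\item The curves of the $Q$-neighbors of $N(x,y,t)$ partition the left cells.
\item For $v\in\rc{x,y}$, the curves of the $Q$-neighbors and the graph of $xX+y$ partition the left cells, as $p$ has no zero. The main cell $[a,ax+y]$ is seen by $N(x,y,a)$. The tie cells are within distance $4$ through any $Q$-neighbor.
\item The vertex $s(a,b)$ is adjacent to $u$, who sees all main cells. It reaches the tie cells in at most four steps through $[a,b]$.
\end{itemize}

(b) Again we go through the types.
\begin{itemize}
\item For $v=u$, the curves of the vertices $s(a,b)$ cover all right cells.
\item For $v=P(a,b,t)$, the curves of $P(t/a,b',t)$, $b'\in K$, partition the right cells.
\item For $v=s(a,b)$, the graphs of $x^2X^2+aX+b$, $x\in K$, partition the right cells. They are curves of $v$ (for $x=0$) and of its neighbors $N(x,ax+b,a)$.
\item For $v\in[a,b]$, the curves of the $P$-neighbors and the graph of $aX+b$ partition the right cells. This graph is a curve of $s(a,b)$ if $a\in M$, and is not a curve if $a\in T$.
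\item For $v=Q(x,y,t)$, the graphs of $y+a(X+x)+t(g(X)+g(x))$, $a\in K$, partition the right cells outside column $x$. For $a\ne0$ they are the curves of the $P$-neighbors. For $a=0$ the graph is not a right curve.
\item For $v=N(x,y,t)$, the graphs of $y+(x')^2(X+x)^2+t(X+x)$, $x'\in K$, partition the right cells outside column $x$. They are curves of the $N$-neighbors (for $x'\ne0$) and of the $s$-neighbor (for $x'=0$).
\item For $v\in\rc{x,y}$, the graphs of $x^2X^2+t(X+x)+y$, $t\in K$, partition the right cells outside column $x$. For $t\in M$ they are the curves of the $N$-neighbors. The other four are not curves.
\end{itemize}
Thus the right cells at distance more than $3$ lie in at most one column and at most four graphs that are not curves, and $(*)$ applies to each of these. It remains to bound the distance by $4$. Vertices of left cells, $Q$-vertices and $N$-vertices have a neighbor of type $P$ or $s$, which is within distance $3$ of all right cells. Finally, $\rc{x,y}$ and $\rc{x',y'}$ are joined through $N(x,y,t)$, $Q(0,0,\tau(y,t))$ and $N(x',y',t')$, where $\tau(y,t)=\tau(y',t')$.
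\end{proof}

\noindent If $v$ owns the edge $vz$, we call a cell \emph{private} for this edge if $z$ sees it and no other neighbor of $v$ does.

\begin{lemma}\label{lem:private}
Let $v\ne u$ own the edge $vz$. Then $z$ has a curve $C$ in which all but $O(\sqrt q)$ cells are private. For (E1)--(E6) it is a right curve. For (E7)--(E9) it is a left curve and contains a private tie cell.
\end{lemma}
\begin{proof}
Let $C$ be the curve of $z$ in the partition given for $v$ in the proof of Lemma~\ref{lem:cover}, using part (b) for (E1)--(E6) and part (a) for (E7)--(E9). The other graphs of that partition meet $C$ at most in the excluded column, if there is one. We list what else the neighbors of $v$ see on the side of $C$.
\begin{itemize}
\item (E1), (E2): at most the second curve of the $s$-neighbor.
\item (E3): the curve of $v$, and $O(\sqrt q)$ rows.
\item (E4): the cell of $v$.
\item (E5), (E6): the curve of $v$, the cell adjacent to $v$, the second curve of the $s$-neighbor, and $O(\sqrt q)$ rows.
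\item (E7), with $v=P(a,b,t)$: cells in the columns $a$ and $t/a$.
\item (E8), with $v\in\rc{x,y}$: main cells on the graphs of $xX+y$ and $xX+y+1$.
\item (E9), with $v=N(x,y,t)$: main cells in column $t$.
\end{itemize}
In each case this affects $O(\sqrt q)$ cells of $C$. Of the three tie cells of a left curve $C$, at most two are affected for (E7), and none for (E8) and (E9).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Purchases.} We bound $\gain(v,v')$ using Lemma~\ref{lem:cover}, which also shows that $G$ has diameter at most $6$. The connectors and $v'$ itself contribute $O(q^3)$, and the tie cells contribute $O(W/q)$. Any other vertex of a main cell contributes at most $1$, and only if it is adjacent to $v'$ and $v\ne u$. A right cell contributes only if it is adjacent to $v'$, or if it is seen by $v'$ and has distance $4$ from $v$. There are $O(\sqrt q)$ such cells. Hence
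\[ \gain(v,v')\le 2W+O(W/\sqrt q)<\alpha\qquad\text{and}\qquad\gain(u,v')=O(W/\sqrt q). \]
In particular no purchase is profitable. Moreover, $u$ has distance $2$ to the main cells and at least $3$ to all other cells. So no cell contributes to $\gain(v,u)$, and $\gain(v,u)=O(q^3)$.

\emph{Deletions and swaps by $v\neq u$.} Let $v$ own $vz$, and take $C$ from Lemma~\ref{lem:private}. A private cell has distance at most $3$ from $v$ in $G$ and at least $4$ in $G-vz$. Main cells and right cells have size at least $8W/q$. So deleting $vz$ increases the distance sum by at least $(q-O(\sqrt q))\,8W/q\ge7W>\alpha$.

Now let $v$ replace $vz$ by $vv'$. By Lemma~\ref{lem:gain}(b), her distance increases to every private cell that $v'$ does not see. Unless $v'=u$ and $C$ is a left curve, $(*)$ shows that these increases again total at least $7W>\gain(v,v')$. In the remaining case her distance to a private tie cell increases. This costs at least $W/q^2=q^4$, which exceeds $\gain(v,u)$.

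\emph{Deletions and swaps by $u$.} Let $s=s(a,b)$, and let $s'$ be another neighbor of $u$. Apart from $u$, no neighbor of $s'$ sees $[a,b]$ or $[a,b+1]$. So these $2W$ vertices have distance at least $5$ from $u$ in $G-us$, and deleting $us$ increases the distance sum by at least $6W=\alpha$. Only $s$ is adjacent to both cells. Hence replacing $us$ by $uv'$ increases at least $W-1$ distances, which outweighs $\gain(u,v')$. Thus the network is in \textsc{Sum}-GE.

\emph{The ratio.} The main cells contain $\mu=q(q-4)W$ vertices, and there are $O(qW)$ other vertices. Agent $u$ owns $q(q-4)/2$ edges, so $c(u)\ge3\mu+2\mu$. Suppose that she instead buys only the $q$ edges to $Q(0,y,1)$, $y\in K$. The curves of these vertices partition the left cells, so all main cells are then within distance $3$ of her. Every other vertex reaches a main cell in at most three steps without using $u$. Therefore $c^*(u)\le3\mu+O(qW)$, and the ratio is at least $\frac53-O(1/q)$. Since $n=\Theta(q^8)$, the theorem follows.
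\end{proof}

\section{The Stability of Sum Greedy Equilibria}\label{sec:upper}
Throughout this section $(G,\alpha)$ is in \textsc{Sum}-GE and $u$ is an agent with strategy $S$ and best response $S^*$. Let $Z$ be the set of agents who own an edge to $u$. Paying for an existing edge is useless, so $Z$ is disjoint from $S$ and from $S^*$. For $w\ne u$ let
\[ d(w)=d_G(u,w),\qquad D(w)=1+\min_{o\in S^*\cup Z}d_{G-u}(o,w) \]
be her distances to $w$ under $S$ and under $S^*$. Assigning each $w$ to one minimizer $o$ partitions $V\setminus\{u\}$ into \emph{clusters} $B_o$.

For $s\in S$ let $A_s$ be the set of all $w\ne u$ such that every shortest $u$--$w$ path starts with $us$. These sets are disjoint. For $z\in Z$ put $A_z=\emptyset$. The \emph{loss} of $w\in A_s$ is $\ell(w)=d_{G-us}(u,w)-d(w)$, which may be infinite. All other vertices have loss $0$. We omit the argument $w$ when it is clear.

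Since $u$ does not delete $us$,
\begin{equation}\label{eq:del}
\sum_{w\in A_s}\ell(w)\ge\alpha\qquad(s\in S).
\end{equation}
Lemma~\ref{lem:gain}(a), applied to $(x,o)$ and to $(x,u)$, gives for every vertex $x$ and every $o\in S^*$
\begin{equation}\label{eq:add}
\sum_{w\in B_o}\bigl(d_G(x,w)-D(w)\bigr)^+\le\alpha,\qquad
\sum_{w\ne u}\bigl(d_G(x,w)-d(w)-1\bigr)^+\le\alpha .
\end{equation}
The next lemma links the losses of $u$ to the distances of other agents.

\begin{lemma}\label{lem:dist}
Let $x$ be the vertex at distance $r\ge0$ from $u$ on a shortest path that starts with the edge $uy$, and let $w\ne u$. Then $d_G(x,w)\ge|d-r|$. If $w\notin A_y$, then also $d_G(x,w)\ge\min\{d+r,\ d+\ell-r\}$.
\end{lemma}
\begin{proof}
The first claim is the triangle inequality. If a shortest $x$--$w$ path contains $u$, its length is $d+r$. Otherwise it extends to a $u$--$w$ walk of length $r+d_G(x,w)$ whose only edge at $u$ is $uy$. For $w\notin A_y$ such a walk has length at least $d+\ell$.
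\end{proof}

For each $o\in S^*$ fix a shortest $u$--$o$ path in $G$. Let $\rho_o$ be its length and $s(o)\in S\cup Z$ its second vertex, and let $O_y=\{o\in S^*:s(o)=y\}$. The vertices of the sets $I_o=B_o\cap A_{s(o)}$, $o\in S^*$, are \emph{inner}. All other vertices $w\ne u$ are \emph{outer}. Put $f=d$ for inner vertices and $f=d+\ell$ for outer vertices.

For $z\in Z$ and $w\in B_z$, the route through $z$ shows that $f\le D$. For $o\in S^*$ and $w\in B_o$ we have
\begin{equation}\label{eq:tri}
f\le\rho_o+D-1,\qquad \rho_o\le d+D-1 .
\end{equation}
For the first bound, follow the fixed path to $o$ and continue in $G-u$. The second is the triangle inequality. If moreover $x$ lies at distance $r$ from $u$ on the fixed path to some member of $O_{s(o)}$, then Lemma~\ref{lem:dist} gives
\begin{equation}\label{eq:path}
d_G(x,w)\ge\min\{d+r,\ f-r\}.
\end{equation}
Finally, for $s\in S$ and $o\in S^*$ define
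\[ \Lambda_s=\sum_{w\in A_s\text{ outer}}\ell,\qquad L_o=\sum_{w\in I_o}\ell,\qquad
\Gamma_o=\sum_{w\in I_o}(d-D)+\sum_{w\in B_o\setminus I_o}(d-D)^+ . \]
The bounds on $f$ show that $\Lambda_s$ is finite.

\begin{lemma}\label{lem:swap}
For $s\in S$ and $o\in O_s$ we have $\Gamma_o\le\alpha$ and $\Gamma_o\le\Lambda_s+\sum_{o'\in O_s\setminus\{o\}}L_{o'}$.
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{eq:add} with $x=u$. For the second, let $u$ replace $us$ by $uo$, which changes nothing if $o=s$. Let $\ell_s$ equal $\ell$ on $A_s$ and $0$ elsewhere. The new distance is at most $d+\ell_s$ everywhere, and at most $D$ on $B_o$. So the distance decreases by at least $d-D$ on $I_o$, by at least $(d-D)^+-\ell_s$ on $B_o\setminus I_o$, and by at least $-\ell_s$ elsewhere. The total decrease is not positive. Hence $\Gamma_o\le\sum_{w\in A_s\setminus I_o}\ell$, which is the claim.
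\end{proof}

\subsection{Networks with Arbitrary Edge Price}
\begin{theorem}\label{thm:two}
If $(G,\alpha)$ is in \textsc{Sum}-GE, then it is in $2$-approximate \textsc{Sum}-NE.
\end{theorem}
\noindent The proof rests on two estimates for $\Phi_o=\sum_{w\in B_o}(f-2D)$. The first is useful when many of the fixed paths share their first edge, and the second when few do.

\begin{lemma}\label{lem:many}
If $y\in S\cup Z$ and $t=|O_y|\ge1$, then $\sum_{o\in O_y}\Phi_o\le\frac12(3t+1)\alpha$.
\end{lemma}
\begin{proof}
Choose $o'\in O_y$ with $R=\rho_{o'}$ maximal. Let $o\in O_y$, let $\rho=\rho_o$, and let $x$ be the vertex at distance $r=\lfloor\rho/2\rfloor$ from $u$ on the path to $o$. For $w\in B_o$ write $X=d_G(x,w)$ and $X'=d_G(o',w)$. We claim that
\begin{equation}\label{eq:many}
f-2D\le\tfrac12(d-D)^++(X-D)^++\tfrac12(X'-d-1)^+ .
\end{equation}
If $X\ge f-r$, the right side is at least $f-2D+\frac12(d+D)-r$, and $2r\le d+D$ by~\eqref{eq:tri}. By~\eqref{eq:path} we may therefore assume $X\ge d+r$.

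We have $X'\ge\min\{d+R,f-R\}$ and $X'\ge R-d$. Hence $X'\ge d+R$ or $X'\ge\frac12(f-d)$. In the first case the right side of~\eqref{eq:many} is at least
\[ d+r-D+\tfrac12(\rho-1)\ge\rho-1-D\ge f-2D . \]
In the second case it is at least $d+r-D+\frac14(f-3d-2)$. Subtracting $f-2D$ and using $4r\ge2\rho-2$ and~\eqref{eq:tri} leaves
\[ \tfrac14(d+4r+4D-2-3f)\ge\tfrac14(d+D-1-\rho)\ge0 . \]
This proves~\eqref{eq:many}. Now sum over $w\in B_o$ and $o\in O_y$, and apply~\eqref{eq:add}. The first two terms give at most $\frac32\alpha$ per cluster. The last gives at most $\frac12\alpha$ in total, because $o'$ is the same for all clusters.
\end{proof}

\begin{lemma}\label{lem:few}
If $s\in S$ and $o\in O_s$, then $\Phi_o\le\Gamma_o+\alpha-\frac12\min\{\alpha,L_o\}$.
\end{lemma}
\begin{proof}
Let $\rho$, $r$, $x$ and $X$ be as in the previous proof. Put
\[ \gamma=\min\Bigl\{1,\ \frac{d_{G-us}(u,o)-\rho}{\rho}\Bigr\},\qquad H=\sum_{w\in I_o}D,\qquad\varphi=f-2D-(d-D)^+ . \]
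Then $\Phi_o=\Gamma_o-H+\sum_{w\in B_o\setminus I_o}\varphi$.

Let $w\in B_o\setminus I_o$. Some shortest $u$--$w$ path avoids $us$, so $(1+\gamma)\rho\le d+D-1$. Together with~\eqref{eq:tri} this yields
\[ \varphi\le\rho-1-\max\{d,D\}\le\tfrac12(1-\gamma)\rho . \]
Let $\psi=\frac12(X-D)^++\frac12(X-d-1)^+$, so that $\psi\ge X-\frac12(d+D+1)$. If $X\ge f-r$, we use $\varphi\le f-d-D$ and get
\[ \psi-\varphi\ge\tfrac12(d+D-1)-r\ge\tfrac12\gamma\rho . \]
Otherwise $X\ge d+r$ by~\eqref{eq:path}. Then we use $\varphi\le\rho-1-D$ and get
\[ \psi-\varphi\ge\tfrac12(d+D+1)+r-\rho\ge\tfrac12\gamma\rho . \]
In both cases $(1-\gamma)\psi\ge(1-\gamma)\varphi+\gamma\cdot\frac12(1-\gamma)\rho\ge\varphi$. By~\eqref{eq:add} the values $\psi$ sum to at most $\alpha$. Therefore
\[ \Phi_o\le\Gamma_o+\alpha-(\gamma\alpha+H). \]

It remains to show that $\min\{\alpha,L_o\}\le2(\gamma\alpha+H)$. This is clear if $\gamma=1$ or $H\ge\alpha/2$. Otherwise $d_{G-us}(u,o)=(1+\gamma)\rho$, and each $w\in I_o$ satisfies
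\[ \ell\le(1+\gamma)\rho+D-d\le(1+\gamma)(d+D)+D-d=\gamma(d-D)+2(1+\gamma)D . \]
Summing and using~\eqref{eq:add} with $x=u$, we obtain $L_o\le\gamma\alpha+2H+2\gamma H\le2\gamma\alpha+2H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have $c(u)=\sum_{s\in S}(\alpha-\Lambda_s)+\sum_{w\ne u}f$ and $c^*(u)=\alpha|S^*|+\sum_{w\ne u}D$. As $f\le D$ on the clusters of $Z$, it suffices to prove
\[ \sum_{s\in S}(\alpha-\Lambda_s)+\sum_{o\in S^*}\Phi_o\le2\alpha|S^*| . \]
The sets $O_y$ partition $S^*$. For $z\in Z$, Lemma~\ref{lem:many} gives $\sum_{o\in O_z}\Phi_o\le2\alpha|O_z|$. So let $s\in S$ and $t=|O_s|$. We show that $\alpha-\Lambda_s+\sum_{o\in O_s}\Phi_o\le2t\alpha$.
\begin{itemize}
\item If $t=0$, all vertices of $A_s$ are outer, and $\Lambda_s\ge\alpha$ by~\eqref{eq:del}.
\item If $O_s=\{o\}$, Lemmas~\ref{lem:swap} and~\ref{lem:few} give $\Phi_o\le\Lambda_s+\alpha$.
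\item If $O_s=\{o,o'\}$, Lemma~\ref{lem:swap} gives $\Gamma_o\le\alpha$ and $\Gamma_o\le\Lambda_s+\min\{\alpha,L_{o'}\}$. Thus $\Gamma_o\le\frac12(\alpha+\Lambda_s+\min\{\alpha,L_{o'}\})$, and symmetrically for $o'$. By Lemma~\ref{lem:few}, $\Phi_o+\Phi_{o'}\le3\alpha+\Lambda_s$.
\item If $t\ge3$, Lemma~\ref{lem:many} suffices, because $1+\frac12(3t+1)\le2t$.\qedhere
\end{itemize}
\end{proof}

\subsection{Networks with Sublinear Edge Price}
The following bound holds for every $\alpha$. It matches Theorem~\ref{thm:lower} when $\alpha$ is small compared to $n$.
\begin{theorem}\label{thm:fivethirds}
Every agent $u$ of a network in \textsc{Sum}-GE satisfies $c(u)\le\frac53c^*(u)+27\alpha$.
\end{theorem}
\begin{proof}
If $\alpha<1$, then $G$ is complete. Under any strategy, $u$ pays at least $1$ for each vertex of $Z$ and at least $\min\{1+\alpha,2\}=1+\alpha$ for each other vertex. So $c(u)=c^*(u)$. From now on let $\alpha\ge1$.

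\emph{Bridges.} Suppose that $s\in S$ and $us$ is a bridge. Then $A_s$ is a component of $G-u$. It is the union of the clusters $B_o$ with $o\in O_s$, all its vertices are inner, and $t=|O_s|\ge1$. Its share of $c(u)$ is
\[ \alpha+\sum_{w\in A_s}d=\alpha+\sum_{o\in O_s}\Gamma_o+\sum_{w\in A_s}D\le\tfrac32t\alpha+\sum_{w\in A_s}D, \]
since Lemma~\ref{lem:swap} gives $\Gamma_o\le0$ for $t=1$ and $\Gamma_o\le\alpha$ for $t\ge2$. This is at most $\frac32$ times its share of $c^*(u)$. Let $U$ be the union of the other components of $G-u$. It remains to compare the shares of $U$.

\emph{Distributing the edge cost.} Let $R=\max_w d(w)$, and let $u=x_0,x_1,\dots,x_R$ be a shortest path to a farthest vertex. For $s\in S\cap U$ the edge $us$ is not a bridge, so some edge joins a vertex $a\in A_s$ to a vertex $b\notin A_s\cup\{u\}$. Going from $u$ to $b$, then to $a$, and then back to $s$ shows that $d_{G-us}(u,s)\le d(b)+d(a)\le2R$. Hence $\ell(w)\le\ell(s)<2R$ for all $w\in A_s$.

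By~\eqref{eq:del} we can choose reals $0\le\lambda(w)\le\ell(w)$ that sum to $\alpha$ on each $A_s$ with $s\in(S\cap U)\setminus\{x_1\}$ and vanish elsewhere. The share of $U$ in $c(u)$ is then at most
\begin{equation}\label{eq:share}
\alpha+\sum_{w\in U}(d+\lambda).
\end{equation}
On the clusters of $Z$ we have $d+\lambda\le D$. For $o\in S^*\cap U$ and $w\in B_o$ put
\[ Y=\max\{D,\ d_G(x_1,w)\},\qquad \xi=d+\lambda-\tfrac13(4Y+D). \]
By~\eqref{eq:add},
\begin{equation}\label{eq:cluster}
\sum_{w\in B_o}(d+\lambda)\le\tfrac43\alpha+\tfrac53\sum_{w\in B_o}D+\sum_{w\in B_o}\xi^+ .
\end{equation}
Lemma~\ref{lem:dist} gives $Y\ge d-1$, and $Y\ge\min\{d+1,d+\ell-1\}$ whenever $\lambda>0$. We distinguish three kinds of vertices.

\emph{First kind: $\lambda=0$ or $\ell\le2$.} Here $d+\lambda\le Y+1$, so $\xi\le1-\frac13(Y+D)$. Thus $\xi>0$ requires $Y=D=1$. In that case $w=o$ and $\xi\le\frac13\le\frac13\alpha$.

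\emph{Second kind: $\lambda>0$ and $\ell=3$.} Here $Y\ge d+1\ge2$, so
\[ \xi\le\lambda-1-\tfrac13(Y+D)\le\lambda-2\le\tfrac13\lambda . \]
Since $Y\ge D$, the first inequality shows that $\xi>0$ requires $D\le2$. Outer vertices have $\ell\le2D-2$ by~\eqref{eq:tri}, so such a vertex is inner and lies in $A_{s(o)}$. Hence the values $\xi^+$ of this kind sum to at most $\frac13\alpha$ on $B_o$.

A cluster cannot contain vertices with $\xi>0$ of both kinds. Indeed, let $Y(o)=1$, and let $w\in B_o$ have $\lambda>0$ and $D\le2$. Then $w\notin A_{x_1}$, and the route from $u$ through $x_1$ and $o$ to $w$ has length at most $3$. This forces $\ell(w)\le2$. So the first two kinds together contribute at most $\frac13\alpha$ per cluster.

\emph{Third kind: $\lambda>0$ and $\ell\ge4$.} We bound these vertices over all clusters at once. The \emph{scale} of $w$ is the power of two $r$ with $2r\le\ell<4r$. Note that $2\le r<R$. From $Y\ge d+1$ and $D\ge1$ we get
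\[ \xi\le\ell-\tfrac13(d+5)\le4r-3\le5(r-1). \]
By Lemma~\ref{lem:dist}, $d_G(x_r,w)-d-1\ge r-1$. So by~\eqref{eq:add} the vertices of any one scale contribute at most $5\alpha$. At most five scales exceed $R/32$. If $r\le R/32$ and $\xi>0$, then $d<3\ell<12r$, and therefore
\[ d_G(x_R,w)-d-1\ge R-2d-1\ge8r\ge2\xi . \]
By~\eqref{eq:add} all these smaller scales together contribute at most $\frac12\alpha$. In total the third kind contributes less than $26\alpha$.

Inserting these bounds into~\eqref{eq:cluster} and~\eqref{eq:share}, the share of $U$ in $c(u)$ is at most
$\frac53\bigl(\alpha|S^*\cap U|+\sum_{w\in U}D\bigr)+27\alpha$.
\end{proof}

\noindent Since $c^*(u)\ge n-1$, and since $\alpha/n\to0$ in Theorem~\ref{thm:lower}, the three theorems combine as follows.
\begin{corollary}
For $\varepsilon>0$ let $\beta(\varepsilon)$ be the least $\beta$ such that every network in \textsc{Sum}-GE with $\alpha\le\varepsilon(n-1)$ is in $\beta$-approximate \textsc{Sum}-NE. Then
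\[ \tfrac53\le\beta(\varepsilon)\le\min\bigl\{2,\ \tfrac53+27\varepsilon\bigr\}. \]
In particular, $\beta(\varepsilon)\to\frac53$ as $\varepsilon\to0$.
\end{corollary}

\end{document}
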